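\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bf Divergence and summation of the modified perturbative expansion\\
for the multiplicities of quark and gluon jets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The QCD equations for the mean multiplicities of gluon and quark jets, with
exact energy conservation and one-loop coupling running with transverse
momentum, are solved to all orders. The solution is an everywhere convergent
series of Bessel functions, and its absolute error vanishes at high energy.
The high order behaviour of the usual expansions in $\sqrt{\alpha_S}$ is
derived from it. For three flavours they are proved to diverge factorially.
The coefficient of order $k$ is smaller by a factor $1/k$ in the ratio of
slopes, and by $1/k^2$ in the ratio of curvatures, than in the ratio of
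multiplicities.
\end{abstract}

Mean multiplicities in jets are usually calculated by the modified
perturbative expansion \cite{book,dgar}. Its convergence is one of the problems
raised in the survey \cite{dre}, where the correction to the slope of the
gluon to quark ratio $r$ is seen to exceed the leading term. The authors of the
3NLO calculation \cite{cap} took the small third coefficient of $r$ as a sign
that the series is well behaved. I show that it diverges, and give a convergent
series which replaces it.

Five points are treated:

1. The running coupling equations are solved to all orders.

2. The high order coefficients are found for the anomalous dimension and for
the ratios of multiplicities and of all their derivatives.

3. The constant in front of these coefficients is proved to be positive for
$n_f=3$.

4. The NLO condition for the Poissonian point used in \cite{dre} is shown to
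be an effect of truncation.

5. The limits of these results are stated.

I begin with the equations. Let $y=\ln(E\Theta/\Lambda)$ for a jet of energy
$E$ and opening angle $\Theta$. Take $N_c=3$, $1\le n_f\le5$, and
\[
\gamma_0^2=\frac{2N_c\alpha_S}{\pi}=\frac{\kappa}{y},\qquad
\kappa=\frac{4N_c}{\beta_0}=\frac1{2B},\qquad
\rho=\frac1{r_0}=\frac{C_F}{N_c},\qquad \eta=\frac{n_f}{N_c},
\]
where $\beta_0=(11N_c-2n_f)/3$. Put $\bar x=1-x$, $L=-\ln x$,
$\bar L=-\ln\bar x$. As in \cite{cap}, the argument of the coupling in a
splitting is $y+\ln x\bar x$. After the change $x\leftrightarrow\bar x$ in some
terms, the equations of \cite{dre,cap} for the mean multiplicities become
\begin{align}
n_G'&=\int\!\frac{\kappa\,dx}{y-L-\bar L}\Big\{P\,[n_G(y-L)-xn_G(y)]
+\eta h\,[n_F(y-L)-\tfrac12n_G(y)]\Big\},\label{eg}\\
n_F'&=\rho\int\!\frac{\kappa\,dx}{y-L-\bar L}\Big\{\bar v\,n_G(y-L)
+v\,[n_F(y-L)-n_F(y)]\Big\},\label{ef}
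\end{align}
with
\[
P=\frac1x+\frac1{\bar x}-2+x\bar x,\quad v=\frac{1+x^2}{2\bar x},\quad
\bar v=v(\bar x),\quad h=\frac{x^2+\bar x^2}2 .
\]
The integration is limited by a transverse momentum cut-off,
$y-L-\bar L\ge\lambda>0$.

The modified perturbative expansion is the formal solution obtained by Taylor
expansion of the integrands, with the limits 0 and 1. It determines, order by
order, the coefficients in
\begin{equation}
\gamma=\frac{n_G'}{n_G}=\gamma_0\Big(1-\sum_{k\ge1}a_k\gamma_0^k\Big),\qquad
r^{(m)}=\frac{d^mn_G/dy^m}{d^mn_F/dy^m}
=r_0\Big(1-\sum_{k\ge1}r^{(m)}_k\gamma_0^k\Big).\label{exp}
\end{equation}
Here $r^{(0)}=r$ and $r_k^{(0)}=r_k$. The following constants will appear:
\[
\nu=\kappa\Big[\frac{11}{12}+\frac{\eta(1-2\rho)}6\Big],\qquad
p=\frac{\kappa\rho\eta}3,\qquad \beta=\nu-\frac12-2p .
\]
They satisfy $\nu>1$ and $0<p<1/2$. For $n_f=3$ one has $\kappa=4/3$,
$\nu=101/81$, $p=16/81$, $\beta=19/54$.

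Several approaches to (\ref{eg}), (\ref{ef}) exist. The coefficients $a_k,r_k$
are known for $k\le3$ \cite{dn,cap}. Exact solutions are known at fixed
coupling \cite{dh}. With running coupling, there are solutions in Bessel
functions when the equations are cut at NLO \cite{book,cdfw}, and numerical
solutions of the full equations \cite{lo}. In the renormalization group
approach, Bolzoni, Kniehl and Kotikov \cite{bkk} supplement the growing
``plus'' component by a ``minus'' component $\alpha_S^{\,p}$; see \cite{kot} for
a recent fit. Light-ray operators have lately given the growth rates of full
QCD at N$^3$LL and N$^4$LL accuracy \cite{wang,n4ll}. All these analytic results
for running coupling stop at a finite order. I know of no earlier all-order
solution of (\ref{eg}), (\ref{ef}), and of no result on the high orders of
(\ref{exp}).\\

1. {\bf Solution to all orders.}
Let $D=d/dy$, let $T$ be multiplication by $1/y$, and put
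$\Delta=n_F-\rho n_G$. To an integrand $f(x)u(y-L)-\tilde f(x)u(y)$ assign the
operator $[f,\tilde f]=\sum_{n,l\ge0}c_{nl}D^nT^l$, where
\begin{equation}
c_{0l}=\int_0^1[f\bar L^l-\tilde f(L+\bar L)^l]\,dx,\qquad
c_{nl}=\int_0^1 f\,\frac{(-L)^n}{n!}\bar L^l\,dx\quad(n\ge1).\label{cnl}
\end{equation}
For $l=0$ a pole $1/x$ of $f$ is omitted, since it gives $D^{-1}$. The expanded
equations are
\begin{equation}
Dn_G=\kappa D^{-1}Tn_G+\kappa(ATn_G+ZT\Delta),\qquad
D\Delta=\kappa(UTn_G+VT\Delta),\label{op}
\end{equation}
with
\begin{gather*}
A=[P+\rho\eta h,\;xP+\tfrac12\eta h],\qquad Z=[\eta h,\,0],\qquad
V=\rho\,[v-\eta h,\,v],\\
U=\rho\,[\bar v+\rho v-P-\rho\eta h,\;\rho v-xP-\tfrac12\eta h].
\end{gather*}
In particular, $\kappa A_{00}=-\nu$, $\kappa V_{00}=-p$ and $Z_{00}=\eta/3$.

The singular integrals in (\ref{cnl}) are Nielsen's constants \cite{kol}:
\begin{equation}
\int_0^1L^n\bar L^l\,\frac{dx}{x}=n!\,l!\,\sigma_{n+1,l},\qquad
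\int_0^1L^n\bar L^l\,\frac{dx}{\bar x}=n!\,l!\,\sigma_{n,l+1}.\label{nie}
\end{equation}
They are symmetric and decrease in each index, with $\sigma_{n,1}=\zeta(n+1)$
and $\sigma_{2,2}=\zeta(4)/4<0.271$. Also $\int L^n\bar L^ldx\le n!\,l!$. Hence
the coefficients of all four operators are $O((l+1)!)$, uniformly in $n$.

Now put $\nu_k=\nu+k$, $\delta_k=\kappa/\nu_k$,
$\theta_k=\delta_k/\nu_{k+1}=\delta_k-\delta_{k+1}$ and
\[
z=2\sqrt{\kappa y}=\frac1{B\gamma_0},\qquad
\varepsilon_k(y)=\sum_{j\ge0}\frac{(\kappa y)^j}{j!\,(\nu_k)_j}
=\Gamma(\nu_k)\Big(\frac2z\Big)^{\nu_k-1}I_{\nu_k-1}(z),
\]
where $(a)_j=\Gamma(a+j)/\Gamma(a)$. The function $\varepsilon_0$ is the familiar
NLO solution, and $\varepsilon_k/\varepsilon_0=O(\gamma_0^k)$ at large $y$. From
the power series,
\begin{equation}
D\varepsilon_k=\delta_k\varepsilon_{k+1},\qquad
\varepsilon_k-\varepsilon_{k+1}=\theta_k\,y\,\varepsilon_{k+2}.\label{con}
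\end{equation}
I let $A,Z,U,V$ act also on sequences $(s_k)_{k\ge0}$, by the rules
\[
(Ds)_k=\delta_{k-1}s_{k-1},\qquad (Ts)_k=\sum_{j\le k-2}\theta_js_j .
\]
Terms with negative index are zero. Define $g_0=1$, $d_0=0$ and
\begin{equation}
k\,g_k=-\kappa\,(A'g+Zd)_k,\qquad d_{k+1}-d_k=\delta_k\,(Ug+Vd)_k,\label{rec}
\end{equation}
where $A'=A-A_{00}$. The right-hand sides are finite sums of terms already
found. Finally, let
\begin{equation}
N_G=\sum_{k\ge0}(g_k-g_{k-1})\,\varepsilon_k(y),\qquad
N_F=\rho N_G+\sum_{k\ge1}(d_k-d_{k-1})\,\varepsilon_k(y).\label{sol}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it The series (\ref{sol}) converge
absolutely for all complex $y$. Their expansion at large $y$ gives (\ref{exp})
to all orders. If $n_G,n_F$ are locally Lipschitz on $[\lambda,\infty)$ and
satisfy (\ref{eg}), (\ref{ef}) for all large $y$, then there are constants
$K,K'$ such that}
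\begin{equation}
n_G=KN_G+O(y^{-1/2}),\qquad n_F=KN_F+K'y^{-p}+O(y^{-1/2}).\label{main}
\end{equation}

The errors in (\ref{main}) are absolute, while $N_{G,F}$ grow like $e^z$. Up to
these errors, the cut-off and the initial conditions enter only through $K$ and
$K'$. The term $K'y^{-p}$ is the minus component of \cite{bkk}. The proof has
four steps.

{\it The recurrence.} Let $u=\sum_k(s_k-s_{k-1})\varepsilon_k$. By (\ref{con}),
as asymptotic series,
\begin{equation}
Tu=\sum_k\theta_ks_k\varepsilon_{k+2},\qquad
\kappa D^{-2}Tu=\sum_ks_k\varepsilon_k .\label{Tu}
\end{equation}
Likewise $\kappa D^{n-1}T^{l+1}u=\sum_k\delta_k(D^nT^ls)_k\,\varepsilon_{k+1}$.
Apply $D^{-1}$ to (\ref{op}) and compare the coefficients of
$\varepsilon_{k+1}$. Since $\kappa A_{00}=-\nu$, the result is (\ref{rec}).
Thus (\ref{sol}) is the formal solution.

{\it Convergence.} Let ${\bf 1}_J$ be the sequence equal to 1 for $k\ge J$ and
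to 0 otherwise. Induction on $l$ with a telescoping sum gives
\begin{equation}
0\le T^l{\bf 1}_J\le\frac{\kappa^l}{l!\,(\nu_J)_l}.\label{Tl}
\end{equation}
Also $\sum_{n\ge1}(D^n{\bf 1}_0)_k=O(1/k)$. Write
\[
(Ug+Vd)_k=q_k+R_k,\qquad q_k=V_{00}d_k+E_k,
\]
where $E$ collects the terms with $n=0$, $l\ge1$. The rest, $R_k$, consists of
$U_{00}g_k$ and the terms with $n\ge1$. Put
\[
M_k=\max_{j\le k}(|g_j|+|d_j|),\qquad
\tau_k=\sum_{j\le k}\theta_j(|g_j|+|d_j|).
\]
The above bounds give $g_k,R_k=O(M_k/k)$ and $E_k=O(\tau_k)$. The relation
\begin{equation}
d_{k+1}=\Big(1-\frac p{\nu_k}\Big)d_k+\frac p{\nu_k}\cdot\frac\kappa p\,(E_k+R_k)
\label{cvx}
\end{equation}
is a convex combination. The terms $O(M_j/j)$ can be absorbed for large $j$,
so $M_{k+1}=O(1+\tau_k)$. Since $\sum\theta_k<\infty$, both $\tau_k$ and $M_k$
are bounded. Hence $g_k,R_k=O(1/k)$, and $E_{k+1}-E_k=\theta_{k-1}W_{k-1}$ with
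a bounded sequence $W$.

With $\pi_k=(\nu)_k/(\nu-p)_k\sim k^p\,\Gamma(\nu-p)/\Gamma(\nu)$ one now has
\begin{equation}
\pi_{k+1}q_{k+1}-\pi_kq_k=\pi_{k+1}\Big(\theta_{k-1}W_{k-1}-\frac p{\nu_k}R_k\Big)
=O(k^{p-2}).\label{pq}
\end{equation}
Therefore the limit
\begin{equation}
S=\lim_{k\to\infty}\pi_kq_k\label{S}
\end{equation}
exists, and $q_k=S/\pi_k+O(1/k)$. Then (\ref{rec}) gives
\begin{equation}
d_{k+1}-d_k=\frac{\kappa S}{\nu_k\pi_k}+O(k^{-2}),\qquad
g_{k+1}-g_k=O(k^{-2}).\label{asy}
\end{equation}
Both differences are summable, and
$|\varepsilon_j(y)|\le\varepsilon_k(|y|)$ for $j\ge k$. So (\ref{sol})
converges, and its remainder after $k$ terms is $O(\varepsilon_k)$. This proves
the first two statements.

{\it The equations obeyed by the sums.} Since $\varepsilon_k\to1$ as
$k\to\infty$, for convergent series the first sum in (\ref{Tu}) equals
$T_0u=[u(y)-u(0)]/y$. By (\ref{Tl}) all operator series converge absolutely on
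summable coefficients. Hence the sums (\ref{sol}) satisfy (\ref{op}) exactly,
with $T_0$ in place of $T$. The first term on the right becomes
$J=\sum\delta_kg_k\varepsilon_{k+1}$, and $J'=\kappa N_G/y$ because
$N_G(0)=\lim g_k=0$.

The identity $\sum_lw^lT_0^{l+1}u=[u(y)-u(w)]/(y-w)$ restores the integrands of
(\ref{eg}), (\ref{ef}) with the Landau pole subtracted. Namely, $u(y-L)$ is
replaced by $u(y-L)-u(\bar L)$, and $u(y)$ by $u(y)-u(L+\bar L)$. The region
excluded by the cut-off has length $O(e^{-y})$, and $u(y)$ is
$O(e^{2\sqrt{\kappa|y|}})$, so this region gives an exponentially small term.
The subtractions give terms $O(1/y)$. In the equation for $\Delta$ their
coefficient of $\kappa/y$ is, up to sign,
\[
\sum_l\big[U_{0l}(T_0^lN_G)(0)+V_{0l}(T_0^l\Delta)(0)\big]=\lim q_k=0,
\]
so there they are $O(y^{-2})$.

{\it Comparison with a true solution.} For a solution of (\ref{eg}), (\ref{ef})
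put $J=\kappa\int_\lambda^yn_G(s)\,ds/s$. Subtract $K$ times the sums from
$(n_G,\Delta,J)$, and denote the difference by $(a,\Delta,J)$. Let
\[
\|n\|=\sup_{\lambda\le s\le y}e^{-(y-s)/2}\big(|a(s)|+|\Delta(s)|\big),
\]
and let $\|n'\|$ be the same for the derivatives. In the integrals use
$dx=e^{-L}dL$, the bound $y/(y-L-\bar L)\le1+(L+\bar L)/\lambda$, and
$|u(y-L)-u(y)|\le L\sup|u'|$. This gives
\begin{equation}
\begin{split}
a'&=J+O\big((K_0+\|n\|+\|n'\|)/y\big),\qquad J'=\kappa a/y,\\
\Delta'&=(\kappa U_{00}a-p\Delta)/y+O\big(\|n'\|/y+(K_0+\|n\|)/y^2\big),
\end{split}\label{dif}
\end{equation}
where $K_0=1+|K|$ and the implied constants do not depend on $K$.

Put $u_\pm=a\pm J/\gamma_0$. Let ${\cal M}(y)$ be the maximum of $K_0$ and of
$|u_\pm|,|\Delta|$ on $[\lambda,y]$. From (\ref{dif}),
$\sup_{s\le y}|n'|=O({\cal M})$, and therefore
\begin{equation}
u_\pm'=\pm\gamma_0u_\pm+O({\cal M}/y),\qquad \Delta'=O({\cal M}/y).\label{upm}
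\end{equation}
As long as $|u_+|<{\cal M}$, it follows that ${\cal M}'=O({\cal M}/y)$. Since
$\gamma_0\gg1/y$, neither of the regions $2u_+>{\cal M}$ and $-2u_+>{\cal M}$
can be left after some $y_1$ independent of $K$.

I now use Wa\.zewski's shooting argument. The values of $K$ for which the first
or the second region is entered form two disjoint open sets. For the sums
themselves $u_+\sim2N_G$ grows and dominates $u_-$ and $\Delta$. So, if $y_1$ is
large, these sets contain all large negative and all large positive $K$,
respectively. Some $K$ lies in neither. For this $K$ one has
$|u_+|\le{\cal M}/2$ for $y\ge y_1$, and hence ${\cal M}=O(y^\alpha)$ with some
$\alpha\ge0$.

For such a solution (\ref{dif}) gives $\|n'\|=O(y^{\alpha-1/2})$. Integrating
(\ref{upm}) from infinity for $u_+$ and from $y_1$ for $u_-$ gives
$u_\pm=O(y^{\alpha-1/2})$. Then $(y^p\Delta)'=O(y^{p+\alpha-3/2})$. Repetition
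of this argument lowers $\alpha$ to 0. At $\alpha=0$, since $p<1/2$, it gives
$\Delta=K'y^{-p}+O(y^{-1/2})$ and $a=O(y^{-1/2})$. Theorem 1 is proved.\\

2. {\bf High order coefficients.}
The constant $S$ of (\ref{S}) also governs the high orders of (\ref{exp}).

\medskip\noindent{\bf Theorem 2.} {\it For every fixed $m\ge0$, as
$k\to\infty$,}
\begin{align}
r_k^{(m)}&=B^k\,\Gamma(k+\beta-m)\,\big[(-2)^m(p)_m\,C+O(1/k)\big],\label{rk}\\
a_k&=B^k\,\Gamma(k+\beta-2)\,\big[4p(p+1)\,C+O(1/k)\big],\label{ak}
\end{align}
{\it where}
\begin{equation}
C=\frac{2^{1-\beta}\sqrt\pi\,\kappa\,r_0\,S}{\Gamma(1-p)\,\Gamma(\nu-p)}.\label{C}
\end{equation}
{\it For $n_f=3$ one has $C>0$, so all the series (\ref{exp}) have zero radius
of convergence.}\medskip

The last statement is proved in Section 3. For the others, consider the Borel
transform, which sends $e^zz^{-b}$ to $s^{b-1}/\Gamma(b)$. By Poisson's
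integral for the Bessel function, the transform of $\varepsilon_k$ is
\[
\frac{\Gamma(\nu_k)}{\sqrt\pi\,\Gamma(\nu_k-1/2)}\;[s(2-s)]^{\nu_k-3/2}.
\]
Put $t=1-s$, so that $s(2-s)=1-t^2$. By (\ref{asy}), the transforms
$\varphi_G,\varphi_\Delta$ of $n_G,\Delta$ converge for $|1-t^2|<1$. As
$t\to+0$, $\varphi_G$ is bounded and
\begin{equation}
\varphi_\Delta=\Sigma\,t^{2p-1}+O(1),\qquad
\Sigma=\frac{\kappa S\,\Gamma(\nu)\,\Gamma(1/2-p)}{\sqrt\pi\,\Gamma(\nu-p)}.
\label{Sig}
\end{equation}

In the Borel plane $D=2\kappa It$ and $T=4\kappa I^2$, where $I=\int_0^s$.
Apply $D$ to the first equation in (\ref{op}), and then differentiate both
equations twice in $s$:
\begin{align}
(t^2-1)\varphi_G&=It\varphi_G
+2\kappa(tI-I^2)(A_{00}\varphi_G+Z_{00}\varphi_\Delta)+\dots,\label{bg}\\
\partial_s(t\varphi_\Delta)+2p\,\varphi_\Delta&=2\kappa U_{00}\varphi_G+\dots
\label{bd}
\end{align}
The omitted terms contain further factors $It$ or $I^2$. A product with $j$
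integrations has a polynomial kernel bounded by ${\rm const}^j/(j-1)!$ on
compact sets. Each $T$ brings two integrations, and the coefficients are
$O((l+1)!)$. So the omitted terms are Volterra operators with entire kernels.
The system is thus regular except at $t=0,\pm1$, and $s^{3/2-\nu}\varphi$ is
holomorphic in the disc $|s|<2$ cut along $[1,2)$.

Near $t=0$ split $\int_0^s=\int_0^1+\int_1^s$. The first part gives holomorphic
functions. Insert (\ref{bg}) into the right-hand side of (\ref{bd}) and call
the result $f$. Then
\[
\varphi_\Delta=\Sigma\,t^{2p-1}-t^{2p-1}\int_0^tw^{-2p}f(w)\,dw .
\]
Together with (\ref{bg}), this is a Volterra system with base point $t=0$. Its
operators preserve the functions $h_1+t^{2p-1}h_2$ with $h_1,h_2$ holomorphic
for $|t|\le t_0$. They are contractions for small $t_0$ in the norm
$\sup|h_1|+\sup|h_2|$. By uniqueness, $\varphi_G$ and $\varphi_\Delta$ have this
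form.

Up to holomorphic terms,
\[
Tt^b=\frac{4\kappa\,t^{b+2}}{(b+1)(b+2)},\qquad Dt^b=-\frac{b+1}2\,Tt^b .
\]
Using also (\ref{bg}), one finds for the leading singular terms
\begin{equation}
D^m\varphi_\Delta\simeq(-1)^m(p)_m\,T^m\varphi_\Delta,\qquad
\varphi_G\simeq(1+p)\,Z_{00}\,T\varphi_\Delta .\label{lead}
\end{equation}

A singular term $t^b(1+O(t))$ gives Taylor coefficients
$k^{-b-1}(1+O(1/k))/\Gamma(-b)$ \cite{fo}. Divide the series for $n_G$ and
$\Delta$ by the leading term of $n_G$, which is
$\Gamma(\nu)2^{\nu-3/2}\pi^{-1/2}z^{1/2-\nu}e^z$. By (\ref{Sig}) and the
duplication formula, the coefficient of $z^{-k}$ in $\Delta$ is then
$\Gamma(k+\beta)[\rho C+O(1/k)]$. Since $T=4\kappa/z^2$ and $T/\gamma_0=2/z$,
(\ref{lead}) gives the other coefficients:
\[
\begin{array}{ll}
D^m\Delta/\gamma_0^m:&\Gamma(k+\beta-m)\,[(-2)^m(p)_m\,\rho C+O(1/k)],\\[1mm]
n_G:&\Gamma(k+\beta-2)\,[4p(1+p)\,C+O(1/k)],\\[1mm]
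D^mn_G/\gamma_0^m:&O(\Gamma(k+\beta-2-m)).
\end{array}
\]

It remains to take ratios. If power series have coefficients
$O(\Gamma(k+b))$, then the $k$-th coefficient of a function of them, analytic at
their constant terms, is given by its linear part up to $O(\Gamma(k+b-1))$
\cite{bor}. Apply this to $r^{(m)}=r_0/(1+r_0D^m\Delta/D^mn_G)$ and to
$\gamma=Dn_G/n_G$. With $1/z=B\gamma_0$ one obtains (\ref{rk}) and (\ref{ak}).

Let me add three consequences for $n_f=3$.

First,
\[
r^{(1)}_k/r_k\sim-2p/k,\qquad r^{(2)}_k/r_k\sim4p(p+1)/k^2 .
\]
The better behaviour of the ratios of slopes and curvatures, observed at low
orders in \cite{cap,dre}, thus persists at high orders. Each further derivative
gains one more power of $k$, but none restores convergence. In the slope
$r'=Br_0\sum kr_k\gamma_0^{k+2}$, on the contrary, a power of $k$ is lost.

Second, the asymptotic terms of the series for $r$ are smallest at
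$k\approx1/(B\gamma_0)$, where they are of order $z^{\beta-1/2}e^{-z}$. Up to a
factor $z^{-1/2}$ this is $y^{-p}/N_G$, the relative size of the minus
component. So the expansion of the plus component breaks down just where the
two components have to be separated.

Third, further coefficients are easy to get. Inserting the values $g_k,d_k$ of
the next section into (\ref{sol}) and expanding the Bessel functions gives
\[
r_1,\dots,r_6=0.185,\quad0.426,\quad0.189,\quad0.745,\quad0.700,\quad2.5 .
\]
The first three agree with \cite{cap}, which checks the recurrence. The others
show that the small value of $r_3$ is not a trend.\\

3. {\bf The constant for three flavours.}
Here I prove that $S>0$ for $n_f=3$. In this case $\eta=1$, $P-\bar v=v-h$, and
$xP+h/2-v$ is odd under $x\leftrightarrow\bar x$. Therefore $U=-\frac59V$. This
is the supersymmetric relation between the kernels at $n_f=N_c$; compare
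\cite{kk}. Write $V=-\rho\sum c_{nl}D^nT^l$ and put
\[
e=\tfrac59g-d,\qquad Q=\sum c_{nl}D^nT^le .
\]
Then $d_{k+1}-d_k=3pQ_k/\nu_k$. In this section the common factor $\rho$ is
removed from $q,E,R,W$, so that
\begin{gather*}
Q=q+R,\qquad q=E-d/3,\qquad E=\sum_{l\ge1}c_{0l}T^le,\\
W=\sum_{l\ge1}c_{0l}T^{l-1}e,\qquad
R=\tfrac5{27}g+\sum_{n\ge1,\,l\ge0}c_{nl}D^nT^le .
\end{gather*}

{\it The first terms.} The integrals (\ref{cnl}) are combinations of rational
numbers and zeta values. One has $c_{00}=Z_{00}=1/3$, $c_{03}=12.746$, and
\[
\begin{array}{c|rrr||c|rrr}
nl&c_{nl}&A_{nl}&Z_{nl}&nl&c_{nl}&A_{nl}&Z_{nl}\\\hline
10&0.6588&0.0557&-0.3611&01&1.3810&-0.2006&0.3611\\
20&-0.2275&-0.5269&0.4120&11&0.8267&-1.8109&-0.1091\\
30&0.1012&0.6676&-0.4498&21&-0.1197&1.0960&0.0493\\
40&-0.0484&-0.7258&0.4729&31&0.0283&-1.0134&-0.0253\\
50&0.0238&0.7525&-0.4857&02&3.9747&-2.3293&0.8241\\
&&&&12&1.8103&-2.1920&-0.0986
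\end{array}
\]
The first steps of (\ref{rec}) give
\[
\begin{array}{c|rrrrrr}
k&0&1&2&3&4&5\\\hline
g_k&1&-0.1185&0.2622&0.0841&0.1311&0.0980\\
Q_k&0.1852&0.3401&0.2141&0.3739&0.3779&0.4094\\
d_{k+1}&0.0880&0.1777&0.2168&0.2690&0.3116&0.3505\\
(Te)_{k+2}&0.2644&0.2363&0.2332&0.2230&0.2150&0.2074
\end{array}
\]
Further, $(Tg)_7=0.4928$, $(Td)_7=0.0664$, $(T^2e)_6=0.0492$, $q_6=0.3889$ and
$W_5=1.037$.

{\it Bounds on the coefficients.} For $n,l\ge1$,
\begin{align*}
c_{0l}&=\int\{v[(L+\bar L)^l-\bar L^l]+h\bar L^l\}\,dx,\\
A_{0l}&=-\tfrac12\int(P+h)[(L+\bar L)^l-L^l-\bar L^l]\,dx-\tfrac59\int h\bar L^ldx,\\
c_{n0}&=(-1)^{n-1}[\zeta(n+1)-1+2^{-n-2}-3^{-n-1}],\\
A_{n0}&=(-1)^n[\zeta(n+1)-\tfrac{16}9+\tfrac59(2^{-n-1}-3^{-n-1})].
\end{align*}
The kernels obey $\frac14\le h\le\frac12$, $h\le v\le1/\bar x-\frac12$ and
$0\le P\le P+h\le1/x+1/\bar x$. So (\ref{nie}) and the table give
\begin{gather*}
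c_{0l}\le0.6\,(l+1)!\ \ (l\ge4),\qquad |c_{1l}|\le1.21\,l!,\\
|c_{n0}|\le0.23,\quad|c_{nl}|\le0.28\,l!\ \ (n\ge2,\ l\ge1),\\
|A_{0l}|\le(l+1)!/2\ \ (l\ge1),\qquad
|A_{n0}|\le7/9,\quad|A_{nl}|\le1.82\,l!\ \ (n,l\ge1),\\
|Z_{nl}|\le l!/2,\qquad Z_{0l}\ge l!/4 .
\end{gather*}
The signs are $c_{0l},c_{1l}>0$, $Z_{1l}<0$, and $A_{0l},A_{1l}<0$ for $l\ge1$.

Put $\mu_l=\kappa^{l-1}/[(l-1)!\,(\nu_2)_{l-1}]$. By (\ref{Tl}), the bound
$0\le Ts\le b$ implies $0\le T^ls\le b\mu_l$. One has
\[
\mu_2=\delta_2<0.411,\quad \mu_3<0.0645,\quad \sum_{l\ge1} l!\,\mu_l<2.39,\quad
\sum_{l\ge1}(l+1)!\,\mu_l<6.95 .
\]
For $k\ge6$,
\[
\sum_{n\ge2}(D^n{\bf 1}_0)_k\le0.41\,\delta_{k-1}\le0.088,\qquad
\sum_{n\ge1}(D^n{\bf 1}_0)_k\le0.301 .
\]

{\it The induction.} Let $k\ge6$ and assume
\begin{equation}
|g_j|\le3/j,\qquad0\le Q_j\le1\qquad(1\le j<k),\qquad d_k\le3.3 .\label{ind}
\end{equation}
By the table this holds for $k=6$. I derive it for $k+1$.

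(a) By (\ref{ind}), $d_j$ is nondecreasing for $j\le k$, and
\[
d_j\le b_j:=d_6+3p\sum_{i=6}^{j-1}\frac1{\nu_i}\qquad(6\le j\le k).
\]
For $1\le j<k$ one has $|e_j+d_j|\le0.278$ and $e_j<0$. Next,
\[
\sum_{j\ge6}\theta_jb_j=\delta_6(d_6+3p)<0.1736,\qquad
\sum_{j\ge6}\frac{\theta_j}j\le\frac{\nu_5}6\cdot\frac{\theta_5}2<0.0154 .
\]
Adding these tails to the values at index 7 gives, at all indices up to $k$,
\[
0\le Tg\le0.54,\qquad0\le Td\le0.241,\qquad0\le Te\le0.265 .
\]
In particular, $Te\ge0.2074-0.1736-\frac53\cdot0.0154>0$ from index 2 on. Also
$(Te)_k\le0.2151$.

(b) In $(A'g)_k$, the terms with $n=0$ lie in $[-1.30,0]$. Those with $l=0$ are
at most $0.24$ in modulus. Those with $n,l\ge1$ lie in $[-0.71,0.21]$.

Since $T^ld$ is nondecreasing and $0.301/2<1/4$, the terms of $(Zd)_k$ with
$n=0$ outweigh those with $n\ge1$. Thus
\[
0\le(Zd)_k\le1.1+0.044\cdot3.3+1.088\cdot\tfrac12\cdot2.39\cdot0.241<1.56 .
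\]
Hence $|(A'g+Zd)_k|\le2.25$, that is, $|g_k|\le3/k$.

(c) Measure the parts of $R_k$ in units of $\delta_{k-1}$.
\begin{itemize}
\item The term $\frac5{27}g_k$ is at most $0.434$ in modulus.
\item The terms with $n=1$, $l\ge1$ lie in $[0,0.767]$.
\item The terms with $n\ge2$, $l\ge1$ are at most $0.073$ in modulus.
\item The terms with $l=0$ lie in $[-0.754(d_{k-1}+0.278),\,0.035]$. Here I use
$e_{k-1}\le0.278-d_{k-1}$, $|e_j|\le d_{k-1}+0.278$ for $j<k$, and
$d_{k-1}>0.311$.
\end{itemize}
Therefore
\begin{equation}
-\delta_{k-1}(0.76\,d_{k-1}+0.72)\le R_k\le1.31\,\delta_{k-1}.\label{Rk}
\end{equation}

(d) For $l\ge2$ the sequence $T^{l-2}{\bf 1}_2$ is nondecreasing, and
$\sum_{j=2}^{k-2}\theta_j=\delta_2-\delta_{k-1}$. So
$(T^le)_k\le0.265\,\mu_l(1-\delta_{k-1}/\delta_2)$, and
\[
E_k\le0.298+0.80\,(1-\delta_{k-1}/\delta_2)\le1.1-1.9\,\delta_{k-1}.
\]
With (\ref{Rk}) this gives $E_k+R_k\le1.1$. Hence $Q_k\le1.1-d_6/3<1$. Also
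$d_{k+1}\le3.3$, since by (\ref{cvx}) it is a convex combination of $d_k$ and
$3(E_k+R_k)$.

(e) Put $\tilde\pi_j=\pi_j/\pi_6$. From (\ref{pq}), (\ref{Rk}) and
$1.31\,p<0.26$,
\[
\tilde\pi_kq_k\ge q_6+\sum_{j=5}^{k-2}\tilde\pi_{j+2}\theta_j\,(W_j-0.26).
\]
The term with $j=5$ exceeds $0.023$. For $j\ge6$, part (a) gives
\[
W_j-0.26\ge c_{01}e_j+c_{03}(T^2e)_6-0.26\ge-(1.382\,b_j+0.02).
\]
The sums needed telescope:
\[
\omega_i:=\sum_{j\ge i}\tilde\pi_{j+2}\theta_j
=\frac{\tilde\pi_{i+1}\delta_i}{1-p},\qquad
\sum_{j\ge i}\tilde\pi_{j+2}\theta_jb_j=\omega_i\Big(b_i+\frac{3p}{1-p}\Big).
\]
Here $\omega_6=0.2357$ and $3p/(1-p)=48/65$. So the full sum of
$\tilde\pi_{j+2}\theta_j(1.382\,b_j+0.02)$ over $j\ge6$ is below $0.36$. Only
$j\le k-2$ occur, and hence for $k\ge7$
\begin{equation}
\tilde\pi_kq_k\ge0.05+1.38\,\omega_{k-1}\big(b_{k-1}+\tfrac{48}{65}\big).
\label{low}
\end{equation}
It follows that $q_k\ge\delta_{k-1}(1.7\,b_{k-1}+1.2)$, and $Q_k=q_k+R_k>0$ by
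(\ref{Rk}). For $k=6$, (\ref{Rk}) gives $R_6>-0.21$, so $Q_6>0$ too.

This closes the induction. Letting $k\to\infty$ in (\ref{low}) and restoring
the factor $\rho$, one gets $S\ge0.05\,\rho\,\pi_6>0$. Theorem 2 is proved.\\

4. {\bf Interpretation of the Poissonian point.}
Truncation also affects the second factorial moment $F_2$. The numerical
solution of gluodynamics has $F_2=1$ near 20 GeV \cite{bfoc}. In \cite{dre}
this is attributed to the zero of the NLO factor $1-4h_1\gamma$, $h_1=11/24$, in
the second cumulant. The running of the coupling does not enter that factor, so
the argument can be tested on the exact scaling solution at fixed coupling
\cite{dh}.

Let $M(\omega)=\int_0^1\bar xP\,(x^\omega+\bar x^\omega-1)\,dx$. The equations
for the first two moments are
\[
\gamma=\gamma_0^2M(\gamma),\qquad
F_2\,[2\gamma-\gamma_0^2M(2\gamma)]=2\gamma_0^2\int_0^1\bar xP\,(x\bar x)^\gamma dx,
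\]
with $0<\gamma<1$. Eliminating $\gamma_0$, one finds
\begin{equation}
H_2=1-\frac1{F_2}
=\frac{\int_0^1\bar xP\,(x^\gamma+\bar x^\gamma-1)^2dx}
{2\int_0^1\bar xP\,(x\bar x)^\gamma dx}>0 .\label{H2}
\end{equation}
The numerator equals $[1-4h_1\gamma+O(\gamma^2)]/2\gamma$. Thus the NLO factor
is the beginning of the expansion of a positive integral, and its zero is
absent from the full expression. The crossing found in \cite{bfoc} must involve
terms outside this scaling solution. One such term is $-1/\langle n\rangle$ in
$F_2=1+{\rm Var}\,n/\langle n\rangle^2-1/\langle n\rangle$.\\

5. {\bf The shortcomings of the present treatment.}
The theorems concern the equations (\ref{eg}), (\ref{ef}). These are not full
QCD at high orders: a two-loop soft contribution is missing from them already
in $a_2$ \cite{wang}. I have used the one-loop coupling. The two-loop term would
first change $a_3$ and $r_4$, and it is not covered by the proofs.

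Theorem 1 and the formulas (\ref{rk})--(\ref{C}) hold for $1\le n_f\le5$, but I
have proved $C\ne0$ only for $n_f=3$. The error in (\ref{main}) is an
asymptotic statement. Its size at present energies has not been estimated, and
no fit to data is attempted.\\

In conclusion, the convergence problem posed in \cite{dre,cap} has a negative
answer for three flavours and one-loop running: the coefficients of $r$ grow
like $(3/8)^k\,\Gamma(k+19/54)$. The same perturbative information, arranged in
the Bessel series (\ref{sol}), converges at every energy. Together with the
minus component, it gives every solution of the equations with an absolute
error that tends to zero.

\end{document}
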